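# Perfect state transfer over distance $d$ costs $\Theta(d^3)$ edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godsil asked in 2008 how many edges an unweighted graph needs in order to have perfect state transfer between two vertices at distance $d$. All known constructions have exponential size, and the best lower bound is cubic. We show that the answer is $\Theta(d^3)$ and that the minimum number of vertices is $\Theta(d^2)$. We also construct regular graphs of polynomial size with perfect state transfer at any distance, so the cost is polynomial in the Laplacian model too.

## 1. Introduction

Graphs are finite, simple and unweighted. A graph with adjacency matrix $A$ has *perfect state transfer* (PST) from $a$ to $b$ at time $\tau$ if $e^{i\tau A}e_a=\gamma e_b$ for some scalar $\gamma$. *Laplacian PST* is defined in the same way with the Laplacian matrix.

Godsil [7, §8] asked for the minimum number of edges of a graph with PST between vertices at distance $d$. Severini [11] asked for the minimum number of vertices, in general and for regular graphs.

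### Previous results

*Upper bounds.* Christandl et al. [2] showed that hypercubes ($2^d$ vertices) and Cartesian powers of $P_3$ ($3^{d/2}$ vertices) have PST at distance $d$. Kay [8] lowered the base of the exponential. Polynomial-size families are known for the weaker notion of peak state transfer, by Coutinho, Guo and Schmeits [6] and by Osborne and Houck [9]. The latter paper, from November 2026, records that no such family is known for PST.

*Lower bounds.* Coutinho [4] proved that PST needs $\Omega(d^3)$ edges and that Laplacian PST needs $\Omega(d^2)$ edges. Osborne and Houck [9] sharpened the first bound to $(1+o(1))d^3/24$. They also showed that Laplacian PST across the diameter needs $\Omega(2^{d/2})$ edges when the distance partition is almost equitable.

The survey of Coutinho and Guo [5] begins with two problems on this gap. Problem 2.1 asks for a lower bound on the number of edges of order $D^k$, with $k>3$ and $D$ the diameter. Problem 2.2 asks for a family whose size is polynomial in $D$.

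### New results

**Theorem A.** *For every $d\ge2$ there is a connected bipartite graph of diameter $d$ with PST at time $\pi/100$ between two vertices at distance $d$. It has at most $22500\,d^2$ vertices, at most $562500\,d^3$ edges, and maximum degree $2500\,d$.*

**Theorem B.** *A graph with PST or Laplacian PST between vertices at distance $d$ has at least $d^2/(2\pi)$ vertices, at least $d^3/(4\pi^2)$ edges, and maximum degree at least $d/2$.*

**Theorem C.** *There is an absolute constant $C$ such that, for every $d\geq 2$, some connected regular graph on at most $d^C$ vertices has PST, and hence Laplacian PST, between two vertices at distance $d$.*

Thus the graphs of Theorem A minimize the number of vertices, the number of edges and the maximum degree simultaneously, up to constant factors. This answers Godsil's question, solves Problem 2.2 of [5], and shows that the bound sought in Problem 2.1 is false.

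In Theorem B, the vertex bound and the Laplacian edge bound are new. A linear degree bound and the cubic adjacency bound were known [4, 8]. We have not optimized the constants, and we do not determine the best exponent in Theorem C.

### Method

We start from two devices used by Pantangi and Sin [10] for graphs built from two-dimensional linear groups.

1. There is PST if the eigenvalues are integers congruent modulo $4$ to some $\theta$ on the $+1$ eigenspace of an involution exchanging $a$ and $b$, and to $\theta+2$ on its $-1$ eigenspace. This is a form of Coutinho's criterion [3], and representation theory supplies the congruences.
2. One may add a commuting operator whose eigenvalues are all divisible by $4$. This changes the graph but not the transfer.

We apply these to representations of $\mathrm{SL}(2,\mathbb R)$, and impose them only on one invariant subspace of the adjacency matrix.

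For Theorem A the subspace is the space of binary forms of degree $d$. It is spanned by one positive, nonconstant vector on each distance layer. This way of compressing the hypercube is discussed in [5, §2.2] and [8]. Our new ingredient is a choice of vectors with exponentially large entries but very short linear relations. Rounding along those relations, in the manner of Babai [1], produces exact $0/1$ matrices.

For Theorem C the subspace must also contain the constant vector. There we use the second device, with a large multiple of the Casimir operator as the commuting summand.

## 2. The representation

Put $h_k=(k+1)(d-k)$, so that $h_{-1}=h_d=0$. Let $u_0,\dots,u_d$ be an orthonormal basis of $\mathbb R^{d+1}$, and define
$$Uu_k=\sqrt{h_k}\,u_{k+1},\qquad J=U+U^{T}.$$
This is the weighted path of [2].

**Lemma 1.** *The eigenvalues of $J$ are $d-2j$ for $0\le j\le d$, and $e^{i\pi J/2}u_0=i^du_d$.*

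*Proof.* Identify $u_k$ with the form $\binom dk^{1/2}X^{d-k}Y^k$. Then $J=Y\partial_X+X\partial_Y$. The form $(X+Y)^{d-j}(X-Y)^j$ has eigenvalue $d-2j$, and the involution $T$ exchanging $X$ and $Y$ multiplies it by $(-1)^j$. So the eigenvalues are $d$ modulo $4$ where $T=1$, and $d+2$ modulo $4$ where $T=-1$. Hence $e^{i\pi J/2}=i^dT$. ∎

## 3. Layers and links

### 3.1 Rounding

For $s\ge0$, the *scale of order $s$* is the vector $x=(x_0,\dots,x_s)$ in which $x_i$ is the unique integer of the form $2^j3^{s-i}$ in $[3^s,2\cdot3^s)$. Its entries have greatest common divisor $1$, because $x_0$ is a power of $3$ and $x_s$ is a power of $2$. Also $3x_i=p_ix_{i-1}$ with $p_i\in\{2,4\}$.

**Lemma 2.** *Let $x$ and $y$ be the scales of orders $s$ and $t$.*

*(a) If $z\in\mathbb R^{s+1}$ and $z\cdot x\in\mathbb Z$, there is an integer vector $z'$ with $z'\cdot x=z\cdot x$ and $\|z'-z\|_\infty\le7/2$.*

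*(b) The same holds with $(x_0^2,\dots,x_s^2)$ in place of $x$ and $25/2$ in place of $7/2$.*

*(c) If $Z$ is a real matrix and $Zy$, $Z^Tx$ are integer vectors, there is an integer matrix $E$ with $Ey=Zy$, $E^Tx=Z^Tx$ and $|E_{ij}-Z_{ij}|\le49/2$ for all $i,j$.*

*Proof.* The vectors $r_i=p_ie_{i-1}-3e_i$, for $1\le i\le s$, form a real basis of $x^\perp$. In each coordinate their absolute values sum to at most $7$. Choose an integer vector $g$ with $g\cdot x=1$.

For (a), write $z=(z\cdot x)g+\sum\theta_ir_i$ and round each $\theta_i$ to a nearest integer.

For (b), argue in the same way with the vectors $p_i^2e_{i-1}-9e_i$.

For (c), define $r'_j$ and $g'$ in the same way for $y$. The matrix
$$E_0=(Zy)g'^T+g(Z^Tx)^T-(x^TZy)\,gg'^T$$
is integral and satisfies $E_0y=Zy$ and $E_0^Tx=Z^Tx$. So the columns of $Z-E_0$ lie in $x^\perp$ and its rows lie in $y^\perp$. Write $Z=E_0+\sum\theta_{ij}r_ir_j'^T$ and round each $\theta_{ij}$. ∎

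The next lemma is a standard special case of the Gale–Ryser theorem.

**Lemma 3.** *Let $(r_u)$ and $(c_v)$ be nonnegative integers with the same sum $E>0$, and suppose $r_uc_v\le E$ for all $u,v$. Then they are the degrees of a simple bipartite graph.*

*Proof.* The matrix $(r_uc_v/E)$ has entries in $[0,1]$ and the required row and column sums. The integrality theorem for flows gives a $0/1$ matrix with the same sums. ∎

### 3.2 Layers

Fix a positive integer $R$. For an integer $N\ge R$, define $s$ by $9^s\le N/R<9^{s+1}$, and assume $R\ge1000(s+1)$. Let $x$ be the scale of order $s$.

The numbers $z_i=N/((s+1)x_i^2)$ exceed $250$ and satisfy $\sum z_ix_i^2=N$. Lemma 2(b) therefore gives integers $m_i$ with
$$\sum_i m_ix_i^2=N,\qquad \frac{m_ix_i^2}{N}\ge\frac{0.95}{s+1},\qquad m_i>200. \tag{1}$$

A *layer of squared norm $N$ and order $s$* is a set $V$, divided into classes of such sizes $m_0,\dots,m_s$, together with the function $f$ equal to $x_i$ on class $i$. Thus $\|f\|^2=N$ and
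$$\frac1{3\sqrt R}<\frac{f(u)}{\sqrt N}<\frac2{\sqrt R}\qquad(u\in V). \tag{2}$$
In particular $|V|<9R$, however large $N$ is.

### 3.3 Links

**Lemma 4.** *Let $(V,f)$ and $(V',f')$ be layers of squared norms $N,N'$ and orders $s,t$, for the same $R$. Let $\alpha,\beta$ be positive integers with $\beta N=\alpha N'$. Suppose that $w=\sqrt{\alpha\beta}$ satisfies*
$$50(\max(s,t)+1)\le w\le R/20.$$
*Then there is a simple bipartite graph between $V$ and $V'$ such that*
$$\sum_{v\sim u}f'(v)=\beta f(u)\quad(u\in V),\qquad \sum_{u\sim v}f(u)=\alpha f'(v)\quad(v\in V'). \tag{3}$$
*It has maximum degree at most $6w$ and at most $9Rw$ edges.*

*Proof.* Let $x,y$ be the two scales and $m_i,m'_j$ the class sizes.

*Step 1: the number of edges between two classes.* Put
$$\lambda=\frac{\beta}{N'}=\frac{\alpha}{N}=\frac{w}{\sqrt{NN'}},\qquad p_{ij}=\lambda x_iy_j,\qquad Z_{ij}=p_{ij}m_im'_j.$$
By (2), $p_{ij}\le4w/R\le1/5$. By (1), $(Zy)_i=\beta m_ix_i$ and $(Z^Tx)_j=\alpha m'_jy_j$, and these are integers. Let $E$ be the matrix given by Lemma 2(c).

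By (1) and (2),
$$\delta_{ij}:=\frac{Z_{ij}}{m_i}=w\cdot\frac{x_i/\sqrt N}{y_j/\sqrt{N'}}\cdot\frac{m'_jy_j^2}{N'}\ge\frac{0.95\,w}{6(t+1)}>7.9 .$$
Likewise $\delta'_{ij}:=Z_{ij}/m'_j>7.9$. In particular $Z_{ij}>1500$, so $E_{ij}\ge\frac45Z_{ij}$.

*Step 2: the degrees of each vertex.* Let $E_i$ be row $i$ of $E$. For $0\le l\le m_i$, the vector $(l/m_i)E_i$ has the integer inner product $l\beta x_i$ with $y$. By Lemma 2(a), there is an integer vector $P_l$ with the same inner product and within $7/2$ of it in each coordinate. We take $P_0=0$ and $P_{m_i}=E_i$.

Give the $l$-th vertex $u$ of class $i$ the vector $r_u=P_l-P_{l-1}$. Then
$$r_u\cdot y=\beta x_i,\qquad\sum_{u\in\text{class }i}r_u=E_i,\qquad|r_u(j)-\delta_{ij}|\le7+\frac{49}{2m_i}<7.2 .$$
Hence $0<r_u(j)<2\delta_{ij}$.

In the same way, split column $j$ of $E$ into integer vectors $c_v$, one for each vertex $v$ in class $j$ of $V'$. They satisfy $c_v\cdot x=\alpha y_j$ and $0<c_v(i)<2\delta'_{ij}$.

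*Step 3: the edges.* For $u$ in class $i$ and $v$ in class $j$,
$$r_u(j)\,c_v(i)\le4\delta_{ij}\delta'_{ij}=4p_{ij}Z_{ij}\le\tfrac45Z_{ij}\le E_{ij}.$$
By Lemma 3, there is a bipartite graph between these two classes with degrees $r_u(j)$ and $c_v(i)$. The union of these graphs over all $i,j$ satisfies (3).

Finally, (3) gives
$$\sum_{v\sim u}\frac{f'(v)}{\sqrt{N'}}=w\,\frac{f(u)}{\sqrt N},\qquad\text{and hence}\qquad \sum_{uv\text{ an edge}}\frac{f(u)f'(v)}{\sqrt{NN'}}=w.$$
By (2), the first identity bounds the degree of $u$ by $6w$, and the same holds on $V'$ by symmetry. The second bounds the number of edges by $9Rw$. ∎

## 4. Proof of Theorem A

Put
$$R=2500d,\qquad N_k=2500\binom dk,\qquad\alpha_k=50(k+1),\qquad\beta_k=50(d-k).$$
Then $\beta_kN_k=\alpha_kN_{k+1}$, and
$$w_k:=\sqrt{\alpha_k\beta_k}=50\sqrt{h_k}\le25(d+1)\le R/20 .$$

For $1\le k\le d-1$ let $s_k=\lfloor\log_9(\binom dk/d)\rfloor$. We claim that
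$$s_k+1\le\sqrt{k(d-k)}. \tag{4}$$
If $d\le8$, then $\binom dk<9d$, so $s_k=0$ and (4) holds. If $d\ge9$, then $s_k+1\le\log_9\binom dk\le\frac12\ln\binom dk$. The inequality $\ln(1+z)\le\sqrt z$ gives
$$\ln\binom dk\le k\ln\frac dk+(d-k)\ln\frac d{d-k}\le2\sqrt{k(d-k)},$$
and (4) follows.

**Construction.** By (4), $R\ge1000(s_k+1)$. So for $1\le k\le d-1$ there is a layer $(V_k,f_k)$ of squared norm $N_k$ and order $s_k$.

Both $k(d-k)$ and $(k+1)(d-k-1)$ are at most $h_k$. So (4) also shows that Lemma 4 applies to $V_k,V_{k+1},\alpha_k,\beta_k$ for $1\le k\le d-2$. Join consecutive layers by the resulting graphs.

The layers $V_1$ and $V_{d-1}$ have order $0$, so each consists of $R$ vertices of weight $1$. Add a vertex $a$ joined to all of $V_1$ and a vertex $b$ joined to all of $V_{d-1}$. Put $f_0=50e_a$ and $f_d=50e_b$, and extend every $f_k$ by zero to the whole graph.

**Transfer.** We have $\|f_k\|^2=N_k$ for all $k$, and
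$$Af_k=\alpha_kf_{k+1}+\beta_{k-1}f_{k-1}\qquad(0\le k\le d),$$
with $f_{-1}=f_{d+1}=0$. Between inner layers this is (3). At $a$ it says that $Af_0=50f_1$ and $(Af_1)(a)=R=50d\cdot50$, and the same check applies at $b$.

So $A$ acts as $50J$ on the orthonormal vectors $u_k=f_k/\sqrt{N_k}$. Since $u_0=e_a$ and $u_d=e_b$, Lemma 1 gives
$$e^{i\pi A/100}e_a=i^de_b.$$

**Size.** Edges join only consecutive layers. By (3), each inner vertex has a neighbour in both adjacent layers. So $a$ and $b$ are at distance $d$. Vertices in layers $k$ and $l$ are at distance at most $\min(k+l,\,2d-k-l)\le d$, so the diameter is $d$.

The number of vertices is at most $2+9R(d-1)\le22500d^2$. The number of edges is at most
$$2R+(d-2)\cdot9R\cdot25(d+1)\le562500d^3.$$
The vertices $a,b$ have degree $2500d$, and all others have degree at most $300(d+1)$. ∎

## 5. Proof of Theorem B

Let $H$ be the adjacency or Laplacian matrix, with PST from $a$ to $b$ at time $\tau>0$. Let the graph have $n$ vertices, $m$ edges and maximum degree $\Delta$.

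We first recall the standard reason why we may assume $\tau\le\pi$. Let $\Phi$ be the set of eigenvalues whose eigenspaces are not orthogonal to $e_a$. It is the set of roots of the minimal polynomial of $H$ on $e_a$, which has rational coefficients. The vectors $e_a,He_a,\dots,H^de_a$ are independent, so $|\Phi|\ge d+1$.

By symmetry $e^{2i\tau H}e_a=\gamma^2e_a$. So the differences of elements of $\Phi$ lie in $(\pi/\tau)\mathbb Z$, and they generate a group $\delta\mathbb Z$ with $\delta>0$. The number $\delta$ is an algebraic integer. The rational number $\sum_{\theta,\theta'\in\Phi}(\theta-\theta')^2$ is a positive integer multiple of $\delta^2$. Hence $\delta^2$ is an integer, and $\delta\ge1$.

The function $|(e^{itH})_{ba}|$ is even and has period $2\pi/\delta$, so we may take $\tau\le\pi$. Also $\Phi$ lies in an interval of length $2\Delta$, which gives $\Delta\ge d/2$.

Now let $n_k$ be the number of vertices at distance $k$ from $a$. Let $m_k$ be the number of edges between distances $k$ and $k+1$. Let $F$ be the diagonal matrix whose entry at a vertex at distance $k$ is $\sum_{j<\min(k,d)}m_j^{-1/2}$.

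Then $FH-HF=K-K^T$, where $K$ maps layer $k$ to layer $k+1$, for each $k<d$, by a block of Frobenius norm $1$. So $\|K\|\le1$. For $\psi(t)=e^{itH}e_a$ it follows that $|\frac{d}{dt}\langle\psi,F\psi\rangle|\le2$. Integrating from $0$ to $\tau$ gives
$$\sum_{k<d}m_k^{-1/2}\le2\tau\le2\pi. \tag{5}$$

By convexity, the left side of (5) is at least $d^{3/2}m^{-1/2}$. Hence $m\ge d^3/(4\pi^2)$.

Finally, $\sum_{k<d}\sqrt{m_k}\le\sum_{k<d}(n_k+n_{k+1})/2\le n$. By Cauchy–Schwarz, the left side of (5) is therefore at least $d^2/n$. Hence $n\ge d^2/(2\pi)$. ∎

## 6. Proof of Theorem C

Hypercubes cover any bounded range of $d$, so we assume that $d$ is large. From the earlier sections we keep only the notation of §2.

*Polynomial* means at most $d^{O(1)}$, with absolute constants. A collection of rationals is *small* if its cardinality, its absolute values and some common denominator are polynomial.

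The proof passes through weighted objects. A *network* is a finite set of *cells* with masses $\mu(x)>0$ and a symmetric kernel $\kappa(x,y)$. Its operator $H$ has matrix entries $H_{xy}=\kappa(x,y)\mu(y)$. It is self-adjoint for $\langle\phi,\psi\rangle=\sum_x\mu(x)\phi(x)\psi(x)$. We require the following.

- The cells are divided into levels $0,\dots,d$. Two cells are *near* if their levels differ by at most $1$, and $\kappa$ vanishes on all other pairs.
- $H\mathbf 1=\Delta\mathbf 1$ for some $\Delta$.
- There are cells $a,b$ of equal mass, in levels $0$ and $d$, with $e^{i\tau H}1_a=\gamma1_b$ for some $\tau>0$.
- The masses, the entries $H_{xy}$ and $\tau/\pi$ form a small collection.

Pairing with $\mathbf 1$ shows that $\gamma=e^{i\tau\Delta}$, so $\gamma$ is a root of unity of polynomial order. By symmetry $e^{i\tau H}1_b=\gamma1_a$. Therefore
$$e^{ic\tau H}1_a=\gamma^c1_b\qquad\text{for odd }c. \tag{6}$$
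We obtain another network if we add a small scalar to $H$, or multiply the masses or the kernel by a small positive scalar.

We construct an abstract operator in §6.1 and realize it by a network in §6.2. In §6.3 we make the kernel $0/1$-valued at $a$ and $b$. In §6.4 we turn the network into a regular graph.

### 6.1 Adding the Casimir operator

Let $\mathcal W$ be the space of real symmetric matrices, indexed by $0,\dots,d$, whose $(p,q)$ entry vanishes when $p+q$ is odd. Write $E_{pq}$ for the matrix units. For the trace inner product, $\mathcal W$ has the orthonormal basis
$$e_{k,0}=E_{kk},\qquad e_{k,r}=\frac{E_{k-r,k+r}+E_{k+r,k-r}}{\sqrt2}\quad(1\le r\le\min(k,d-k)).$$

Put $t_{k,r}=\sqrt{h_{k-r}h_{k+r}}$ if $e_{k,r}$ and $e_{k+1,r}$ both exist, and $t_{k,r}=0$ otherwise. Since $h_{k-r}+h_{k+r}=2h_k-2r^2$, for $0\le k<d$ we have
$$t_{k,0}=h_k,\qquad0\le t_{k,r}\le h_k-1\quad(r\ge1). \tag{7}$$

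**Lemma 5.** *There are symmetric operators $\mathcal S,\mathcal C$ on $\mathcal W$ with the following properties.*

*(i) Both annihilate $\sum_ke_{k,0}$ and change the index $k$ by at most $1$. Also $\|\mathcal S\|\le4d^2$.*

*(ii) $\mathcal Ce_{k,r}=(h_{k-1}+h_k+2r^2)e_{k,r}-t_{k,r}e_{k+1,r}-t_{k-1,r}e_{k-1,r}$.*

*(iii) For every integer $K$, $\exp\big(\tfrac{i\pi}4(\mathcal S+4K\mathcal C)\big)e_{0,0}=e_{d,0}$.*

*(iv) There are positive integers $g_{k,r}\le2d^{2d}$, with $g_{k,0}=1$, such that both operators have integer matrices in the basis $\sqrt{g_{k,r}}\,e_{k,r}$.*

*Proof.* The matrices $U$, $U^T$ and $Z=[U,U^T]=\operatorname{diag}(2k-d)$ form an $\mathfrak{sl}_2$-triple. On the space of all $(d+1)\times(d+1)$ matrices define
$$\mathcal S=(\operatorname{ad}J)^2,\qquad\mathcal C=\tfrac12(\operatorname{ad}U\operatorname{ad}U^T+\operatorname{ad}U^T\operatorname{ad}U)+\tfrac14(\operatorname{ad}Z)^2 .$$
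Here $\mathcal C$ is the Casimir operator, known in physics as the Laplacian of the fuzzy sphere. Both operators are symmetric and annihilate the identity matrix. Expanding gives $\mathcal SX=J^2X-2JXJ+XJ^2$ and
$$\mathcal CE_{pq}=\big(d+p(d-p)+q(d-q)+(p-q)^2\big)E_{pq}-UE_{pq}U^T-U^TE_{pq}U .$$
These formulas show that $\mathcal W$ is invariant. Together with $\|J\|=d$, they give (i) and (ii).

The Casimir operator commutes with $\operatorname{ad}J$. It acts as $j(j+1)$ on an irreducible summand of highest weight $2j$. All eigenvalues of $\operatorname{ad}Z$ are even, so $j$ is an integer. Hence $e^{i\pi K\mathcal C}=I$.

By Lemma 1, each eigenvalue of $\operatorname{ad}J$ is an even integer $2l$. Since $l^2\equiv l\pmod2$, we get $e^{i\pi\mathcal S/4}=e^{i\pi\operatorname{ad}J/2}$. This is conjugation by $e^{i\pi J/2}$, which sends $E_{00}$ to $E_{dd}$. This proves (iii).

For (iv), put
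$$G_{pq}=E_{pq}\prod_{\min(p,q)\le i<\max(p,q)}\sqrt{h_i}.$$
Then $UG_{pq}$ equals $h_pG_{p+1,q}$ if $p<q$, and $G_{p+1,q}$ if $p\geq q$. Similarly $U^TG_{pq}$ equals $G_{p-1,q}$ if $p\le q$, and $h_{p-1}G_{p-1,q}$ if $p>q$. Terms with indices out of range are zero. Transposing gives the rules for right multiplication.

So $\mathcal S$ and $\mathcal C$ preserve the lattice spanned by the $G_{pq}$. Intersecting it with $\mathcal W$ gives (iv), with $g_{k,r}=2\prod_{i=k-r}^{k+r-1}h_i$ for $r\ge1$. ∎

### 6.2 A network with positive weights

**Proposition 6.** *There is a network with the following properties. Levels $0$ and $d$ are the single cells $a$ and $b$, each of mass $1$. All other masses are $1/(4d^3)$. The kernel is positive on distinct near cells, and $\kappa(a,a)=\kappa(b,b)=0$.*

*Proof.* Put $n=d^2$, $Q=d^6$ and $N=4nd$. For $0\le k\le d$, let level $\Omega_k$ be a copy of the $N$-element set
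$$\{(r,j,\sigma,\eta):0\le r<d,\ 1\le j\le n,\ \sigma,\eta\in\{\pm1\}\}.$$
The points with a given $r$ form *strand $r$*. Let $\sigma_r$ be the unit vector equal to $\sigma/(2\sqrt n)$ on strand $r$ and zero elsewhere. Until Step 5 we use the standard inner product.

*Step 1: a real realization of $\mathcal C$.* On one level, let $\Pi$ be the orthogonal projection onto the constants. Let $\Pi_r$ be the projection onto the indicator of strand $r$, and $I_r$ the projection onto the vectors supported on strand $r$. Define a symmetric block tridiagonal matrix $L_0$ by
$$(L_0)_{k,k+1}=-\Pi-(h_k-1)\sum_{r\ge0}\Pi_r-\sum_{r\ge1}t_{k,r}\sigma_r\sigma_r^T,$$
$$(L_0)_{k,k}=(h_{k-1}+h_k+1)I-\Pi+\sum_{r\ge1}(2r^2-1)(I_r-\Pi_r).$$

Then $\|L_0\|=O(d^2)$. By (7), each entry between distinct near points is at most $-1/N$. By Lemma 5(ii), $L_0$ acts as $\mathcal C$ when $e_{k,0}$ is identified with $1_{\Omega_k}/\sqrt N$ and, for $r\ge 1$, $e_{k,r}$ is identified with $\sigma_r$ in level $k$.

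*Step 2: integer vectors.* Put $x_{k,0}=1_{\Omega_k}$. For each basis element $e_{k,r}$ with $r\ge1$, put
$$\alpha=dQ^4g_{k,r},\qquad\beta=\lfloor(1-Q^{-2})\sqrt\alpha\rfloor,$$
and define $s\ge0$ by $2^s\le\sqrt\alpha/Q<2^{s+1}$. Then
$$\beta\ge(1-2Q^{-2})\sqrt\alpha,\qquad\alpha-\beta^2\ge\alpha/Q^2\ge4^s.$$
Also $s=O(d\log d)$, so $n\ge s+6$.

By Lagrange's four-square theorem, the list $0,1,2,4,\dots,2^s$ extends to a list of integers $z_1,\dots,z_n$ with $\sum z_j^2=n(\alpha-\beta^2)$. Let $x_{k,r}$ be supported on strand $r$ of $\Omega_k$, with entries $\sigma(\beta+\eta z_j)$. Its entries sum to zero, and
$$\|x_{k,r}\|^2=4n\alpha=NQ^4g_{k,r}.$$

The unit vector $x_{k,r}/\|x_{k,r}\|$ has inner product $\beta/\sqrt\alpha$ with $\sigma_r$, so it is within $2/Q$ of $\sigma_r$. Rotate $\sigma_r$ onto it in the plane they span. These planes have disjoint supports and are orthogonal to all $1_{\Omega_k}$. Together the rotations give a block diagonal orthogonal matrix $\mathcal O$ that fixes each $1_{\Omega_k}$ and satisfies $\|\mathcal O-I\|\le2/Q$.

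Let $\iota$ be the isometry $e_{k,r}\mapsto x_{k,r}/\|x_{k,r}\|$, and put
$$L_1=4Q\,\mathcal OL_0\mathcal O^T+\iota\mathcal S\iota^T.$$
This matrix is symmetric and block tridiagonal, and $L_1\iota=\iota(\mathcal S+4Q\mathcal C)$. Its entries between distinct near points are at most
$$-4Q/N+16\|L_0\|+4d^2=-d^3+O(d^2)\le-1. \tag{8}$$

Let $X$ be the matrix with columns $x_{k,r}$. Then $L_1X=XB$, where $B$ is the matrix of $\mathcal S+4Q\mathcal C$ in the basis consisting of the $e_{k,0}$ and the $Q^2\sqrt{g_{k,r}}\,e_{k,r}$ for $r\ge1$. The matrix $B$ is block tridiagonal. By Lemma 5(iv), $Q^2B$ is integral.

*Step 3: short relations.* Fix a level $k$ and a point $o$ in its strand $0$. For each $x_{k,r}$ with $r\ge1$, put
$$v_{r,i}=e_{(r,i+2,1,1)}-e_{(r,1,1,1)}\qquad(0\le i\le s).$$
Then $v_{r,i}\cdot x_{k,r}=2^i$, and $v_{r,i}$ is orthogonal to the other columns of $X$. So the vectors $e_o$ and $v_{r,0}$, over all levels, are the columns of a block diagonal integer matrix $Y$ with $Y^TX=I$.

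Each entry $x_{k,r}(\omega)$ has absolute value at most $2\sqrt{n\alpha}<4Q\sqrt n\,2^s$. It can therefore be written as $\sum_{i\le s}c_i2^i$ with integers $c_i$ of polynomial size. Consider the vectors
$$v_{r,i+1}-2v_{r,i}\quad(0\le i<s),\qquad e_\omega-e_o-\sum_ic_iv_{r,i}\quad(\omega\text{ in strand }r).$$
The sum is empty for strand $0$ and for strands that carry no $x_{k,r}$.

These vectors lie in $\ker X^T$. Together with the columns of $Y$ they span the whole space, so they span $\ker X^T$. Choose a basis among them. It forms the columns of a block diagonal integer matrix $\Gamma$ with polynomial entries.

*Step 4: rounding.* Let $P$ be the square of the largest absolute row sum of $\Gamma$. Let $\lambda>P$ be a multiple of $Q^2$ of polynomial size. The matrix $X^TXB=X^TL_1X$ is symmetric. Hence
$$L_2=\lambda\,(XBY^T+YB^TX^T-YX^TXBY^T)$$
is integral, symmetric and block tridiagonal, and $L_2X=\lambda XB$.

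It follows that $\lambda L_1-L_2=\Gamma\Theta\Gamma^T$ for a real symmetric block tridiagonal matrix $\Theta$. Round the entries of $\Theta$ symmetrically to nearest integers, obtaining $\Theta'$. Put $L=L_2+\Gamma\Theta'\Gamma^T$.

Then $L$ is integral, symmetric and block tridiagonal, and $LX=\lambda XB$. Its entries differ from those of $\lambda L_1$ by at most $P/2$. So they are polynomial, and by (8) they are negative between distinct near points. Lemma 5 gives
$$L\mathbf 1=0,\qquad e^{\pm i\tau L}1_{\Omega_0}=1_{\Omega_d}\quad\text{for }\tau=\frac{\pi}{4\lambda}.$$

*Step 5: merging the ends.* Give each point mass $1/N$. Merge $\Omega_0$ into one cell $a$, and $\Omega_d$ into one cell $b$. Let $\bar L$ be the compression of $L$ to the functions that are constant on $\Omega_0$ and on $\Omega_d$.

These functions include all columns of $X$, so $\bar L$ agrees with $L$ on their span. The kernel of $\bar L$ is $N$ times an average of entries of $L$, so it is negative on distinct near cells. Also $\bar L_{aa}=\bar L_{bb}$, because a unitary operator commuting with $\bar L$ sends $1_a$ to $1_b$. Take $H=\bar L_{aa}I-\bar L$. ∎

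### 6.3 Equalizing the weights at the ends

**Proposition 7.** *There is a network with $\kappa\ge0$, $\mu(a)=\mu(b)=1$ and $\kappa(a,a)=\kappa(b,b)=0$, such that:*

- *$\kappa(a,\cdot)$ and $\kappa(b,\cdot)$ take values in $\{0,1\}$, and are not identically zero on levels $1$ and $d-1$ respectively;*
- *$\kappa$ is positive on all near pairs of cells outside $\{a,b\}$.*

*Proof.* Start with the network of Proposition 6. The functions $y_a=H1_a$ and $y_b=H1_b$ are positive on levels $1$ and $d-1$ respectively, and zero elsewhere. Both have inner product $\Delta$ with $\mathbf 1$. They have equal norms, since $e^{i\tau H}y_a=\gamma y_b$.

Choose a polynomial integer $\Lambda$ with $\tau\Lambda\in2\pi\mathbb Z$ that exceeds all values of $y_a$ and $y_b$ and all $|H_{xx}|$. Put
$$\nu=\Lambda\Delta/\|y_a\|^2-1>0.$$
Let $c$ be a positive odd integer with $\gamma^c=\gamma$, to be chosen large.

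We split each cell according to the values of one or two independent random variables, dividing its mass by the probabilities. Each variable has two values and mean zero, which determines the probabilities.

- On each cell other than $a,b$, a variable $\xi$ takes the values $\nu$ and $-1$.
- On $a$ and $b$, the variable $\xi$ takes the values $c\nu$ and $-1/c$. Call the parts where $\xi=c\nu$ the cells $a'$ and $b'$. Each has mass $1/(1+c^2\nu)$.
- On each cell $x$ of level $1$, a second variable $\zeta_a$ takes the values $\Lambda-y_a(x)$ and $-y_a(x)$. We set $\zeta_a=0$ on the other levels. Define $\zeta_b$ likewise on level $d-1$.

The variance of $\xi$ is $\nu$ on every old cell, and $\|\zeta_e\|^2=\Lambda\Delta-\|y_e\|^2=\nu\|y_e\|^2$ for $e\in\{a,b\}$.

For a function $\phi$ on the old cells, define two functions on the new cells:
$$\iota_1\phi=\phi,\qquad\iota_2\phi=\phi\,\xi+\sum_{e\in\{a,b\}}\frac{\langle\phi,y_e\rangle}{\|y_e\|^2}(\zeta_e-y_e\xi).$$
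Thus $\iota_2y_e=\zeta_e$, and $\iota_2\phi=\phi\xi$ when $\phi\perp y_a,y_b$. Both maps preserve levels, and
$$\iota_1^*\iota_1=I,\qquad\iota_2^*\iota_2=\nu I,\qquad\iota_1^*\iota_2=0.$$
Define
$$H'=\iota_1(H+\Lambda I)\iota_1^*+\frac1{c\nu}\,\iota_2H\iota_2^*. \tag{9}$$

Then $H'\iota_1=\iota_1(H+\Lambda I)$ and $H'\iota_2=c^{-1}\iota_2H$. In particular $H'\mathbf 1$ is constant. By (6), $e^{ic\tau H'}\iota_j1_a=\gamma\,\iota_j1_b$ for $j=1,2$. Moreover
$$(1+c^2\nu)1_{a'}=\iota_11_a+c\,\iota_21_a,$$
and the same identity holds at $b$. Hence $e^{ic\tau H'}1_{a'}=\gamma1_{b'}$.

Let $\mu'$ and $\kappa'$ be the new masses and kernel. The maps $\iota_1^*$ and $\iota_2^*$ send $1_{a'}/\mu'(a')$ to $1_a$ and $c\nu1_a$ respectively. So
$$\kappa'(a',\cdot)=\Lambda1_a+y_a+\zeta_a.$$
This function takes only the values $0$ and $\Lambda$. It equals $\Lambda$ at $a'$ and at some cells of level $1$. The analogous statements hold for $b'$.

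For near cells outside $\{a',b'\}$, the first term of (9) contributes at least $d^{-O(1)}$ to the kernel. The second contributes at most $d^{O(1)}/c$ in absolute value, because $|\xi|\le\max(\nu,1)$ on those cells. Their masses are at least $d^{-O(1)}$. None of these exponents depends on $c$.

Now subtract $\Lambda\mu'(a')I$ from $H'$. This makes the diagonal kernel entries at $a'$ and $b'$ zero, and changes the other diagonal kernel entries by at most $d^{O(1)}/c^2$. For a sufficiently large polynomial $c$, the kernel stays positive on all near pairs outside $\{a',b'\}$.

The new masses and matrix entries are small. Indeed, they are polynomials of bounded degree in the old data, in $\Lambda,\nu,c$, and in the inverses of the six numbers $\Lambda$, $\nu$, $c$, $1+\nu$, $1+c^2\nu$ and $\|y_a\|^2$.

Finally, divide the masses by $\mu'(a')$ and the kernel by $\Lambda$, and rename $a',b'$ as $a,b$. ∎

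### 6.4 From a network to a regular graph

Take the network of Proposition 7.

**Parameters.** Choose a polynomial integer $M\ge4\max\kappa$ such that $\gamma^M=1$ and all the numbers $M\mu(x)$ and $MH_{xy}$ are even integers. In particular $M$ is even. Put $t=M+2$.

Since $t-1$ is coprime to $Mt^2$, there is an integer $c$ with
$$1\le c\le Mt^2,\qquad(t-1)c\equiv1\pmod{Mt^2}.$$
Then $c>t$ and $c\equiv1\pmod M$. So $c$ is odd and $\gamma^c=\gamma$. Put
$$\rho=\frac{(t-1)c-1}t,\qquad u=(t-1)c-t,\qquad n_1=c\rho,\qquad n_2=u\rho,\qquad v=n_1+n_2.$$
Here $\rho$ is a positive multiple of $Mt$, and $\rho<c$ and $u\ge t$. Direct calculation gives
$$v=t(c-1)\rho,\qquad v-1=cu. \tag{10}$$

Define the $2\times2$ matrix $D$ by $D_{ij}=n_j/t+\rho\,\delta_{ij}$. Its entries are multiples of $M$ and satisfy $D_{ij}\le2n_j/t$ and $n_iD_{ij}=n_jD_{ji}$. Also
$$D\binom11=c\rho\binom11,\qquad D\binom u{-c}=\rho\binom u{-c}. \tag{11}$$

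**Ordinary cells.** Replace each cell $x\notin\{a,b\}$ by two vertex sets $x_1,x_2$ of sizes $\mu(x)n_1$ and $\mu(x)n_2$. Join these sets so that each vertex of $x_i$ has exactly $H_{xy}D_{ij}$ neighbours in $y_j$.

This number is an even integer and is at most $|y_j|/2$. The edge counts from the two sides agree. So Lemma 3 supplies the edges when $x_i\ne y_j$, and a circulant graph supplies them when $x_i=y_j$.

**End cells.** Replace the cell $a$ by one vertex, again called $a$, and a set $a^*$ of $v-1$ vertices. For each cell $y$ with $\kappa(a,y)=1$, add:

- all edges from $a$ to $y_1$;
- a bipartite graph between $a^*$ and $y_1$, with degree $\mu(y)(n_1-\rho^2)$ on $a^*$ and degree $n_1-1$ on $y_1$;
- a bipartite graph between $a^*$ and $y_2$, with degree $\mu(y)\rho^2$ on $a^*$ and degree $n_1$ on $y_2$.

By (10), $\rho^2(v-1)=n_1n_2$ and $(n_1-\rho^2)(v-1)=n_1(n_1-1)$, so the edge counts agree. Since $n_1\le v-1$, Lemma 3 supplies these graphs. Treat $b$ in the same way.

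Let $A$ be the adjacency matrix of the resulting simple graph. The number of vertices is $v\sum_x\mu(x)$, which is polynomial.

**Transfer.** Define a function $f$ on the vertices by
$$f=u\text{ on each }x_1,\qquad f=-c\text{ on each }x_2,\qquad f=v-1\text{ at }a\text{ and }b,\qquad f=-1\text{ on }a^*\cup b^*.$$
For a function $\phi$ on cells, let $\jmath_1\phi$ be its lift to the vertices, and put $\jmath_2\phi=f\cdot\jmath_1\phi$. We claim that
$$A\jmath_1=c\rho\,\jmath_1H,\qquad A\jmath_2=\rho\,\jmath_2H. \tag{12}$$

Between ordinary cells this is (11). Suppose $\kappa(a,y)=1$, so that $H_{ya}=1$ and $H_{ay}=\mu(y)$. Each vertex over $y$ has $n_1=c\rho$ neighbours over $a$, and each vertex over $a$ has $\mu(y)c\rho$ neighbours over $y$. This gives the first identity.

The second identity, evaluated on $y_1$, $y_2$, $a$ and $a^*$ in turn, reads
$$(v-1)-(n_1-1)=\rho u,\qquad-n_1=-\rho c,\qquad n_1u=\rho(v-1),\qquad(n_1-\rho^2)u-\rho^2c=-\rho.$$
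All four follow from the definitions and (10). The same check applies at $b$, which proves (12).

Since $H\mathbf 1=\Delta\mathbf 1$, the first identity in (12) shows that the graph is regular. We have $v\,e_a=\jmath_11_a+\jmath_21_a$, and likewise at $b$. By (12) and (6),
$$v\,e^{i(\tau/\rho)A}e_a=\jmath_1e^{ic\tau H}1_a+\jmath_2e^{i\tau H}1_a=\gamma\,(\jmath_11_b+\jmath_21_b)=\gamma v\,e_b .$$
So there is PST from $a$ to $b$.

**Distance.** An edge changes the level by at most $1$, so $a$ and $b$ are at distance at least $d$. The positivity statements in Proposition 7 give a path of length $d$ through sets $x_1$, one in each inner level. So the distance is exactly $d$.

The component containing $a$ and $b$ is connected and regular. Its Laplacian is a scalar matrix minus its adjacency matrix, so it also has Laplacian PST. This proves Theorem C. ∎
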